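# Front speed versus invasion speed in periodic domains: a short proof of Ducasse's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducasse proved that for every monostable or combustion nonlinearity $f$ there is a smooth periodic domain in which the invasion speed of $u_t=\Delta u+f(u)$ differs from the critical speed of pulsating fronts. We prove this by two integrations by parts, in the complement of a sheared lattice of discs. One argument covers all nonlinearities, all dimensions $N\ge2$ and all periods. Outside the KPP case, the original proof needed a large period. We also give a short direct proof that the invasion speed exists and obeys the Freidlin–Gärtner formula, so no result of Ducasse's paper is assumed.

## 1. Introduction

### 1.1. Setting

Fix $L_1,\dots,L_N>0$. "Periodic" means invariant under $\Lambda=\prod_i L_i\mathbb Z$. Let $\Omega\subset\mathbb R^N$ be a connected periodic open set of class $C^3$, with outer normal $\nu$. Put $Q=\prod_i[0,L_i)$ and $\mathcal C=\Omega\cap Q$. The main theorem concerns
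$$u_t=\Delta u+f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}$$
This is a special case of
$$u_t=\mathcal Lu+f(x,u)\ \text{ in }\Omega,\qquad \nu\cdot A\nabla u=0\ \text{ on }\partial\Omega, \tag{2}$$
where $\mathcal Lu=\operatorname{div}(A\nabla u)+q\cdot\nabla u$. We work in the setting of [BH, D]:

- $A\in C^3$ is periodic, symmetric and uniformly elliptic.
- $q\in C^{1,\alpha}$ is periodic, divergence free, of mean zero, and tangent to $\partial\Omega$.
- $f\in C^{1,\alpha}(\overline\Omega\times[0,1])$ is nonnegative and periodic in $x$. Also $f(\cdot,1)=0$, and there is $S\in(0,1)$ such that every $f(x,\cdot)$ is nonincreasing on $[S,1]$.
- There is $\theta\in[0,1)$ such that $f(\cdot,s)=0$ for $s\le\theta$ and $\max_x f(x,s)>0$ for $\theta<s<1$. The case $\theta=0$ is *monostable*, and the case $\theta>0$ is *combustion*.

Tangency of $q$ is tacit in the arXiv version of [D], which takes its fronts from [BH]; it is spelled out in [DR]. We use the structural conditions on $q$ only through Theorem BH below.

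Solutions take values in $[0,1]$. A statement about a solution "on $E$" means on $E\cap\Omega$.

A *front* with direction $e=(e_1,\dots,e_N)\in\mathbb S^{N-1}$ and speed $c>0$ is a solution, defined for all $t\in\mathbb R$, of the form
$$U(t,x)=\phi(t-x\cdot e/c,\;x).$$
Here $\phi(s,x)$ is periodic in $x$, with $\phi(-\infty,\cdot)=0$ and $\phi(+\infty,\cdot)=1$ uniformly. The critical speed $c^*$ is defined by the following result.

**Theorem BH** (Berestycki–Hamel [BH, Theorems 1.13, 1.14]). *For each $e$ there is $c^*(e)>0$ such that the set of speeds of fronts with direction $e$ is $\{c^*(e)\}$ in the combustion case and $[c^*(e),\infty)$ in the monostable case. There is a front with speed $c^*(e)$ that is increasing in $t$.*

We call it the *critical front*. It has $U_t>0$ on $\mathbb R\times\overline\Omega$, by the strong maximum principle and Hopf's lemma. Apart from Theorem BH, we use only textbook parabolic theory: well-posedness, maximum principles and local estimates.

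A solution is *invading* if its initial datum has compact support and $u(t,\cdot)\to1$ locally uniformly in $\overline\Omega$. The *invasion speed* $w(e)$ is the number with the following property. For every invading solution and every bounded set $B$, uniformly on $cte+B$ as $t\to\infty$,
$$u(t,\cdot)\to1\ \text{ if }0\le c<w(e),\qquad u(t,\cdot)\to0\ \text{ if }c>w(e).$$

### 1.2. Previous results

For (1) in $\mathbb R^N$ one has $w\equiv c^*$ [AW]. Berestycki, Hamel and Nadirashvili [BHN] asked whether this can fail in a periodic domain. The main theorem of [D] answers their question.

**Theorem** (Ducasse [D, Theorem 1]). *For every monostable or combustion $f=f(u)$ there are smooth periodic domains in which $c^*\not\equiv w$ for (1).*

His domains can have any period when $f$ is of KPP type, that is, when $f(s)\le f'(0)s$. Otherwise the period must be large. We know of no other proof.

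That proof relies on the Freidlin–Gärtner formula, which expresses $w$ in terms of $c^*$. The formula originates in [GF] for KPP reactions. Weinberger [W] proved a general spreading theorem and identified its speeds with front speeds in the monostable case. Rossi [R1] proved the formula for general reactions in $\mathbb R^N$, and Ducasse [D, Theorem 2] adapted Rossi's method to (2). The recent survey [R2] presents the same method.

### 1.3. What is new

For an integer $n\ge3$, let
$$\Omega_n=\bigl\{x\in\mathbb R^N:\ \operatorname{dist}\bigl((x_1-nx_2,\,x_2),\,\mathbb Z^2\bigr)>\tfrac14\bigr\}.$$
This is a linear image of the plane minus disjoint closed discs, times $\mathbb R^{N-2}$. It is therefore smooth and connected. It is $\mathbb Z^N$-periodic because $n$ is an integer. For $f=f(u)$ define the positive constants
$$\gamma=\int_0^1\sqrt{(1-s)f(s)}\,ds,\qquad M=\sup_{0<s\le1}\frac{f(s)}s .$$

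**Theorem A.** *Let $N\ge2$, let $L_1,\dots,L_N>0$ be arbitrary, and let $f=f(u)$ be monostable or of combustion type. For (1) in $\Omega=\operatorname{diag}(L_1,\dots,L_N)\,\Omega_n$, every direction $e$ satisfies*
$$c^*(e)\ge2\gamma\,|e_1|,\qquad w(e)\,|e_2|\le\frac{4\sqrt M}{n-2}\,\frac{L_2}{L_1}.$$
*In particular, if $e_1e_2\neq0$, then $c^*(e)/w(e)\to\infty$ as $n\to\infty$.*

This contains Ducasse's theorem and removes its restriction on the period. For example, take $f(u)=u(1-u)$, so that $\gamma=4/15$ and $M=1$. Then $w(e)<c^*(e)$ in $\Omega_{18}\subset\mathbb R^2$ for $e=(1,1)/\sqrt2$.

The proof of Theorem A is in Section 2. It does not use the Freidlin–Gärtner formula. It needs only that $w$ is well defined, which the statement presupposes. To leave nothing assumed, Section 3 proves this too, by a new proof of the following known result.

**Theorem B.** *For (2), the set*
$$\mathcal W=\{v\in\mathbb R^N:\ v\cdot e\le c^*(e)\ \text{ for all }e\in\mathbb S^{N-1}\}$$
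*is compact and convex, with $0$ in its interior. Invading solutions exist. As $t\to\infty$, each of them tends*

1. *to $1$ uniformly on $tK$, for every compact $K\subset\operatorname{int}\mathcal W$;*
2. *to $0$ uniformly on $tZ$, for every closed $Z$ disjoint from $\mathcal W$.*

*Hence $w$ exists and is the radial function of $\mathcal W$:*
$$w(\xi)=\inf_{e\cdot\xi>0}\frac{c^*(e)}{e\cdot\xi}.$$

The simplifications are as follows.

| Step | In [D] | Here |
|---|---|---|
| Domains | Two families, and three cases for $f$ | One explicit family, no cases |
| Lower bound on a speed | A singular-limit theorem from [BHN] for KPP; otherwise a piecewise radial subsolution that must fit between the holes | Multiply by $1-\phi$ and integrate |
| Upper bound on a speed | Pointwise Gaussian bounds for the Neumann heat kernel | A weighted $L^2$ estimate |
| Conclusion | The Freidlin–Gärtner formula, then a proof that $c^*\equiv w$ forces both to be constant | Compare the two bounds in one direction |
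| Existence of $w$ | Smoothing of $\mathcal W$, limits at contact points, two Liouville-type lemmas; invasion quoted from [DR] | An induction that translates a ball, and also proves invasion |

**Credit for ideas.** Using thin slanted obstacles is Ducasse's idea. Lemma 1 adapts the integral bounds of Benguria–Depassier [BD] and Constantin–Kiselev–Oberman–Ryzhik [CKOR]. Lemma 2 uses Gaffney's exponential weights [Ga]. Lemma 3 uses a subsolution in the style of Fife–McLeod [FM] and the cut-off argument of [BH]. Deriving a limit shape from half-space speeds by monotonicity and locality is the approach of Weinberger [W] and Gravner–Griffeath [GG]. Our "rules" are modelled on those of bootstrap percolation [BSU].

## 2. Proof of Theorem A

The two lemmas concern (1) in an arbitrary periodic domain. The first says that a straight channel forces fronts to be fast.

**Lemma 1.** *Suppose that $\mathcal C$ contains a cylinder $\Sigma=[0,L_1)\times\omega$. Then every front with direction $e$ and speed $c$ satisfies*
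$$c\ge4\gamma\,\frac{|\Sigma|}{|\mathcal C|}\,|e_1|.$$

*Proof.* Put $D=\nabla_x-c^{-1}e\,\partial_s$, so that $\nabla U=D\phi$. The profile satisfies
$$\phi_s=D\cdot D\phi+f(\phi),\qquad \nu\cdot D\phi=0\ \text{ on }\partial\Omega .$$
By parabolic estimates, $D\phi$ is $C^1$ and tends to $0$ uniformly as $s\to\pm\infty$.

Multiply the equation by $1-\phi$ and integrate by parts over $(-r,r)\times\mathcal C$. The lateral boundary terms vanish by periodicity and the boundary condition. The terms containing $D\phi$ at $s=\pm r$ tend to $0$ as $r\to\infty$. Since $\int_{\mathbb R}(1-\phi)\phi_s\,ds=\frac12$, we obtain
$$\frac{|\mathcal C|}2=\iint_{\mathbb R\times\mathcal C}\Bigl(|D\phi|^2+(1-\phi)f(\phi)\Bigr).$$
Let $G(z)=\int_0^z\sqrt{(1-\sigma)f(\sigma)}\,d\sigma$. By the arithmetic–geometric mean inequality, the integrand is at least $2|D_1G(\phi)|$. Therefore
$$\frac{|\mathcal C|}2\ \ge\ 2\lim_{r\to\infty}\left|\int_{-r}^r\!\int_\Sigma\Bigl(\partial_{x_1}G(\phi)-\frac{e_1}c\,\partial_sG(\phi)\Bigr)\right|=\frac{2\gamma\,|\Sigma|\,|e_1|}{c}.$$
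The last equality holds because the $x_1$-derivative integrates to zero by periodicity, and $G(1)-G(0)=\gamma$. ∎

The second lemma says that long detours force invasion to be slow.

**Lemma 2.** *Let $\psi$ be locally Lipschitz in $\Omega$, with $|\nabla\psi|\le1$ a.e. Suppose that $\psi(x)-p\cdot x$ is bounded for some $p\in\mathbb R^N$. Then $w(e)\,|p\cdot e|\le2\sqrt M$ for every $e$.*

*Proof.* Replacing $(\psi,p)$ by $(-\psi,-p)$ if necessary, assume $p\cdot e\ge0$. Let $u$ be an invading solution. Its datum is in $L^2(\Omega)$ and $f$ is Lipschitz with $f(0)=0$, so $u$ is the usual $H^1$ energy solution.

For $m\in\mathbb N$, the weight $\zeta=\exp(\sqrt M\min(\psi,m))$ is bounded and satisfies $|\nabla\zeta|^2\le M\zeta^2$. Testing (1) with $u\zeta^2$ gives
$$\frac12\frac d{dt}\int_\Omega u^2\zeta^2=\int_\Omega\Bigl(-|\nabla(u\zeta)|^2+u^2|\nabla\zeta|^2+uf(u)\zeta^2\Bigr)\le2M\int_\Omega u^2\zeta^2 .$$
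Apply Gronwall's lemma and let $m\to\infty$. Since the datum has compact support and $\psi-p\cdot x$ is bounded,
$$\int_\Omega u(t,x)^2\exp\bigl(2\sqrt M\,p\cdot x\bigr)\,dx\le C\exp(4Mt).$$
Let $0\le c<w(e)$. For large $t$ we have $u(t,\cdot)\ge\frac12$ on $\Omega\cap(cte+Q)$, a set of measure $|\mathcal C|$. The left side is then at least a positive constant times $\exp(2\sqrt M\,ct\,p\cdot e)$. Hence $c\,p\cdot e\le2\sqrt M$. Let $c\uparrow w(e)$. ∎

**Proof of Theorem A.** The domain contains the slab $L_2/4<x_2<3L_2/4$. So Lemma 1 applies with $|\Sigma|=|Q|/2\ge|\mathcal C|/2$, and gives $c^*(e)\ge2\gamma|e_1|$.

For the second bound we construct a function $\psi$ on $\Omega_n$. Put $a=(n-2)/4$, and write $\{\cdot\}$ for the fractional part. For $x\in\Omega_n$ with $|x_2-k|\le\frac12$, where $k\in\mathbb Z$, set
$$h(x)=\{x_1-nx_2\}-\tfrac12+n(x_2-k),\qquad \psi(x)=2ak+\max\bigl(-a,\min(a,h(x))\bigr).$$

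- If $x_2-k\ge\frac14$ then $h\ge a$, and if $x_2-k\le-\frac14$ then $h\le-a$. So $\psi$ equals the constant $(2k+1)a$ throughout the slab $k+\frac14\le x_2\le k+\frac34$. In particular, $\psi$ is well defined.
- At a point of $\Omega_n$ with $|x_2-k|\le\frac14$, the number $x_1-nx_2$ is not an integer, by the definition of $\Omega_n$. So $h=x_1+\text{const}$ near that point.

Thus $\psi$ is locally a $1$-Lipschitz function of $x_1$ alone. Moreover $|\psi-2ax_2|\le2a$. Lemma 2 therefore applies on $\Omega$ to the function $L_1\psi(x_1/L_1,\dots,x_N/L_N)$, with
$$p=\Bigl(0,\ \frac{(n-2)L_1}{2L_2},\ 0,\dots,0\Bigr).$$
This gives the second bound. ∎

## 3. Proof of Theorem B

We now treat the general equation (2). Extend $f$ by $0$ for $s<0$, and let $\ell$ be its Lipschitz constant in $s$. Fix an arbitrary level $\eta\in(\theta,1)$.

### 3.1. Three standard facts

**(a) Periodic steady states are constants in $[0,\theta]\cup\{1\}$.**

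Such a state $P$ satisfies $\mathcal LP\le0$ and attains its minimum. By the strong maximum principle and Hopf's lemma it is constant, and then $f(\cdot,P)\equiv0$.

**(b) Locality.** *Given $T,\varepsilon>0$, there is $R$ such that, for every $x\in\Omega$, two solutions whose data agree on $B_R(x)$ differ by at most $\varepsilon$ on $[0,T]\times\{x\}$.*

By periodicity we may take $x\in\mathcal C$. If the data agree on $B_r(0)$, the solutions differ by at most $\exp(\ell t)\,z_r$, where $z_r$ solves (2) with $f=0$ and datum $\mathbf 1_{\Omega\setminus B_r(0)}$. As $r\to\infty$, the functions $z_r$ decrease to a bounded solution with zero datum, hence to $0$. The convergence is uniform on $[0,T]\times\overline{\mathcal C}$ by Dini's theorem.

**(c) Growth.** *Given $\varepsilon>0$, there are $T,R$ such that, for every solution $u$ and every $x\in\Omega$, the inequality $u(0,\cdot)\ge\eta$ on $B_R(x)$ implies $u(T,x)\ge1-\varepsilon$.*

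The solution with constant datum $\eta$ is periodic, and it is nondecreasing in time because $f\ge0$. By (a) it tends to $1$ uniformly. Now use (b) and comparison.

### 3.2. Half-spaces

**Lemma 3.** *Let $0<c<c^*(e)$. If $u(0,\cdot)\ge\eta$ on a half-space $\{x\cdot e\le b\}$, then $u(t,\cdot)\to1$ uniformly on $\{x\cdot e\le ct\}$.*

*Proof. Combustion case.* Let $U$ be the critical front, and fix $\kappa$ with $c/c^*(e)<\kappa<1$. For $\tau\in\mathbb R$ and $0<\varepsilon\le(1-S)/2$, put $V(t,x)=U(\kappa t-\tau,x)-\varepsilon$. It satisfies the boundary condition, and
$$V_t-\mathcal LV-f(x,V)=-(1-\kappa)U_t+\bigl[f(x,U)-f(x,U-\varepsilon)\bigr].$$
The bracket is nonpositive where $U\le\theta$ or $U\ge(1+S)/2$. In the remaining region it is at most $\ell\varepsilon$. There the profile variable $s$ is bounded, so by periodicity $U_t$ is bounded below by a positive constant. Thus $V$ is a subsolution for all small $\varepsilon$ and all $\tau$.

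By (c), $u(T,\cdot)\ge1-\varepsilon$ on $\{x\cdot e\le b-R\}$. For large $\tau$ we have $V(0,\cdot)\le0$ outside this half-space. Hence $u(T+t,\cdot)\ge V(t,\cdot)$ for all $t\ge0$. Since $\kappa c^*(e)>c$,
$$\liminf_{t\to\infty}\ \inf_{x\cdot e\le ct}u(t,x)\ge1-\varepsilon .$$
Let $\varepsilon\to0$.

*Monostable case.* Take a smooth nondecreasing $\chi\ge0$ that vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For large $j$, the reactions $f_j(x,s)=\chi(js)f(x,s)$ are of combustion type with threshold $1/j$. They are uniformly Lipschitz and increase to $f$. Let $U_j$ be their critical fronts in direction $e$, with speeds $c_j$. By comparison and the combustion case, it suffices to show that $c_j\to c^*(e)$.

A front for a larger reaction is a supersolution for $f_j$. So the combustion case also gives $c_j\le c_{j+1}\le c^*(e)$. Let $\bar c=\lim c_j\in(0,c^*(e)]$.

Shift time so that $U_j(0,x_0)=\frac12$ at a fixed $x_0\in\Omega$. By parabolic estimates, a subsequence converges to a solution $\phi(t-x\cdot e/\bar c,x)$ of (2). The profile $\phi$ is periodic in $x$, nondecreasing in $s$, and takes the value $\frac12$. Its limits as $s\to-\infty$ and $s\to+\infty$ are periodic steady states, so they are $0$ and $1$ by (a). The limit solution is therefore a front, and $\bar c\ge c^*(e)$. ∎

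### 3.3. Local rules

A *rule* is a pair $(T,F)$, with $T\ge1$ and $F\subset\mathbb R^N$ compact, such that for every solution $u$, every $t\ge T$ and every $x\in\Omega$,
$$u(t-T,\cdot)\ge\eta\ \text{ on }x+F\quad\Longrightarrow\quad u(t,x)\ge\eta .$$

**Lemma 4.** *Let $K$ be compact, with $v\cdot e<c^*(e)$ for all $(e,v)\in\mathbb S^{N-1}\times K$. Then there are $\delta,H>0$ such that every such pair $(e,v)$ has a rule $(T,F)$ satisfying*
$$T\le H,\qquad |y+Tv|\le H,\qquad (y+Tv)\cdot e\le-\delta\qquad\text{for all }y\in F. \tag{3}$$

*Proof.* Fix $(e,v)$ and choose $c$ with $\max(0,v\cdot e)<c<c^*(e)$. Let $g$ be the solution with datum $\eta\mathbf 1_{\{x\cdot e\le0\}}$, and put $d=\max_iL_i$. Lemma 3, applied with a speed slightly above $c$, gives $T\ge1$ such that
$$g(T,\cdot)\ge\tfrac{1+\eta}2\quad\text{on }\{x\cdot e\le cT+d\}.$$
Take $R$ from (b) for this $T$ and $\varepsilon=(1-\eta)/2$. Set
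$$F=\{y:\ |y|\le R,\ \ y\cdot e\le-cT\}.$$

We check that $(T,F)$ is a rule. Given $x\in\Omega$, choose $k\in\Lambda$ with $cT\le(x-k)\cdot e\le cT+d$. The solution $g(\cdot,\cdot-k)$ is at least $(1+\eta)/2$ at $(T,x)$. By (b), it remains at least $\eta$ there if its datum is replaced by $0$ outside $B_R(x)$. The truncated datum is at most $\eta\mathbf 1_{x+F}$, so comparison proves the claim.

Finally, $\max_{y\in F}(y+Tv)\cdot e\le T(v\cdot e-c)<0$. For fixed $(T,F)$ this maximum is continuous in $(e,v)$. So the same rule satisfies (3), for some $\delta$ and $H$, throughout a neighbourhood of $(e,v)$. Finitely many such neighbourhoods cover $\mathbb S^{N-1}\times K$. ∎

The next lemma is the whole passage from half-spaces to bounded sets.

**Lemma 5 (moving ball).** *With $K,\delta,H$ as in Lemma 4, put $\rho=\max\bigl(H,H^2/(2\delta)\bigr)$. Let $v\in K$. If a solution satisfies*
$$u(t,\cdot)\ge\eta\quad\text{on }\overline B_\rho(tv) \tag{4}$$
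*for $0\le t\le H$, then it satisfies (4) for all $t\ge0$.*

*Proof.* Suppose that (4) holds up to a time $t_1\ge H$, and let $t\in(t_1,t_1+1]$. Write a point of $\Omega\cap\overline B_\rho(tv)$ as $x=tv+re$, with $0\le r\le\rho$ and $|e|=1$. Take the rule $(T,F)$ for $(e,v)$. For $y\in F$, (3) gives
$$|x+y-(t-T)v|^2=|re+(y+Tv)|^2\le r^2-2\delta r+H^2\le\rho^2 .$$
The last inequality holds at $r=0$ and at $r=\rho$, hence in between by convexity.

So $x+F\subset\overline B_\rho((t-T)v)$. Since $0\le t-T\le t_1$, the rule gives $u(t,x)\ge\eta$. Thus (4) holds up to time $t_1+1$, and induction finishes the proof. ∎

### 3.4. Conclusion

**The set $\mathcal W$.** It is clearly closed, convex and bounded. Apply Lemma 4 with $K=\{0\}$. For each $e$, the corresponding rule shows that a half-space $\{x\cdot e\le b\}$ on which a solution is at least $\eta$ advances by $\delta$ in time $T\le H$. Iterating this for the critical front gives $c^*(e)\ge\delta/H$. Hence $0\in\operatorname{int}\mathcal W$.

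Note that every compact subset of $\operatorname{int}\mathcal W$ satisfies the hypothesis of Lemma 4.

**Invading solutions exist.** Let $K\subset\operatorname{int}\mathcal W$ be a closed ball centred at $0$, and let $u$ have datum $\frac{1+\eta}2\mathbf 1_{B_R(0)}$. The constant $\frac{1+\eta}2$ is a subsolution. So by (b), if $R$ is large, (4) holds for all $v\in K$ and $0\le t\le H$. Lemma 5 gives $u(t,\cdot)\ge\eta$ on $tK$ for all $t$. By (c), $u\to1$ locally uniformly.

**Assertion 1.** Let $u$ be invading, and let $K'\subset\operatorname{int}\mathcal W$ be a compact neighbourhood of $K$. Take $H$ and $\rho$ for $K'$. Since $u\to1$ locally uniformly, there is $t_0$ such that $u(t_0+\cdot,\cdot)$ satisfies (4) for all $v\in K'$ and $0\le t\le H$.

By Lemma 5, $u(t,\cdot)\ge\eta$ on $(t-t_0)K'$ for all $t\ge t_0$. This set contains $tK$ when $t$ is large. Since $\eta\in(\theta,1)$ was arbitrary, assertion 1 follows.

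**Assertion 2.** Let $B$ be an open ball containing the support of $u(0,\cdot)$, and let $U$ be the critical front in a direction $e$. Consider the compact set
$$\Gamma=\bigl(\{1\}\times(\overline B\cap\overline\Omega)\bigr)\cup\bigl([0,1]\times(\partial B\cap\overline\Omega)\bigr).$$
On $\Gamma$ the function $u$ is continuous, and $u<1$ by the strong maximum principle. So for large $\tau$ we have $u<U(\cdot+\tau,\cdot)$ on $\Gamma$.

Now compare the two solutions in $[0,1]\times(\Omega\setminus B)$, where the datum of $u$ vanishes. Together with the inequality on $\Gamma$, this gives $u(1,\cdot)\le U(1+\tau,\cdot)$ in all of $\Omega$. The inequality persists for $t\ge1$.

It follows that, for every $\varepsilon>0$, $u(t,\cdot)\to0$ uniformly on $tE_{e,\varepsilon}$, where
$$E_{e,\varepsilon}=\{v:\ v\cdot e>c^*(e)+\varepsilon\}.$$
These open half-spaces cover $Z$. The $2N$ half-spaces with $\varepsilon=1$ and $e$ a signed coordinate vector cover all but a compact part of $Z$. So finitely many of the $E_{e,\varepsilon}$ cover $Z$, which proves assertion 2. ∎

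## References

[AW] D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

[BD] R. D. Benguria, M. C. Depassier, *Speed of fronts of the reaction-diffusion equation*, Phys. Rev. Lett. 77 (1996), 1171–1173.

[BH] H. Berestycki, F. Hamel, *Front propagation in periodic excitable media*, Comm. Pure Appl. Math. 55 (2002), 949–1032.

[BHN] H. Berestycki, F. Hamel, N. Nadirashvili, *The speed of propagation for KPP type problems. I: Periodic framework*, J. Eur. Math. Soc. 7 (2005), 173–213.

[BSU] B. Bollobás, P. Smith, A. Uzzell, *Monotone cellular automata in a random environment*, Combin. Probab. Comput. 24 (2015), 687–722.

[CKOR] P. Constantin, A. Kiselev, A. Oberman, L. Ryzhik, *Bulk burning rate in passive-reactive diffusion*, Arch. Ration. Mech. Anal. 154 (2000), 53–91.

[D] R. Ducasse, *Propagation properties of reaction-diffusion equations in periodic domains*, Anal. PDE 13 (2020), 2259–2288. Theorem numbers refer to arXiv:1709.07197.

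[DR] R. Ducasse, L. Rossi, *Blocking and invasion for reaction-diffusion equations in periodic media*, arXiv:1711.07389.

[FM] P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977), 335–361.

[Ga] M. P. Gaffney, *The conservation property of the heat equation on Riemannian manifolds*, Comm. Pure Appl. Math. 12 (1959), 1–11.

[GF] J. Gärtner, M. I. Freidlin, *On the propagation of concentration waves in periodic and random media*, Soviet Math. Dokl. 20 (1979), 1282–1286.

[GG] J. Gravner, D. Griffeath, *Threshold growth dynamics*, Trans. Amer. Math. Soc. 340 (1993), 837–870.

[R1] L. Rossi, *The Freidlin–Gärtner formula for general reaction terms*, Adv. Math. 317 (2017), 267–298.

[R2] L. Rossi, *Freidlin–Gärtner formula and asymptotic profile in reaction-diffusion equations*, arXiv:2604.27556 (2026).

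[W] H. F. Weinberger, *On spreading speeds and traveling waves for growth and migration models in a periodic habitat*, J. Math. Biol. 45 (2002), 511–548.
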